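\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\sca}[2]{\langle #1, #2\rangle}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{A short proof of the support theorem and the \\ Cram\'er-Wold theorems for measures on a cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Boman and Lindskog proved that a signed measure on a proper cone, possibly of infinite mass near the vertex, is determined by its values on the halfspaces that stay away from the vertex. We derive this theorem, and the more general support theorem behind it, from one elementary inequality and Weierstrass' approximation theorem. The argument needs no smoothing, no Jacobians, no Fourier transform and no earlier support theorem. The version for sequences of measures and its application to regular variation are also proved in full.
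\end{abstract}

\section{Introduction}

By the theorem of Cram\'er and Wold \cite{CW}, two probability measures on $\R^d$ coincide if they agree on every halfspace
$$
H_{\omega,p}=\{x\in\R^d;\ x\cdot\omega<p\},\qquad \omega\in S^{d-1},\ p\in\R .
$$
L\'evy measures, and the limit measures of extreme value theory, often have infinite mass near the origin. For them only the halfspaces with $p<0$ can be used, and in general these do not determine the measure. Boman and Lindskog \cite{BL} showed that they do determine a measure supported in a proper cone, such as the positive orthant, however fast its mass grows near the origin. This result and its version for sequences, Theorems 4 and 4$'$ of \cite{BL}, are the ones those authors single out as their main new results. They settle a conjecture of Basrak, Davis and Mikosch \cite{BDM} on regular variation; see \cite{HL} and \cite[Section 6]{vD} for more on that problem. The purpose of this article is to give a simpler proof of these two theorems.

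In \cite{BL} both are deduced from a support theorem for the Radon transform, Theorem D there, which is a special case of an earlier result of Boman \cite{Bo} on real analytic Radon transforms. The proof in \cite{BL} has three stages. First a projective map makes the support bounded, and its Jacobian on hyperplanes is shown to factor. This reduces the problem to Helgason's support theorem \cite{H} for compactly supported measures. Next the measure is replaced by smooth functions. Finally, following Strichartz \cite{S}, one differentiates the Radon transform repeatedly in the slope of the hyperplane and integrates back in the intercept, to find that all moments vanish. A quantitative form of the last stage is given in \cite{AB}. Rubin \cite{R} reaches Helgason's theorem and its projective relatives through spherical harmonics and fractional integrals. For the classical Cram\'er-Wold theorem there is an elementary proof by Lyons and Zumbrun \cite{LZ}, but it integrates over halfspaces that are not available here.

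Our proof replaces these stages by one observation. Restrict the measure to a single halfspace, obtaining a finite measure $\nu$. If the halfspace is tilted by a small vector $\eta$, the hypothesis forces a corresponding one-dimensional image of $\nu$ to lie in the interval $[-|\eta|,|\eta|]$. The $n$th moment of that image is therefore $O(|\eta|^n)$. It is also a polynomial in $\eta$, so its coefficients of degree $n-1$ vanish. These coefficients are the mixed moments of a positive function times $\nu$, and hence $\nu=0$.

Several ingredients are borrowed. The bounded coordinates $y$ in Section 3 are essentially the projective map of \cite{BL}. The plan of extracting moments from tilted hyperplanes is due to Strichartz. That the moments of a projection are polynomials in the direction is the classical moment condition \cite{H}, familiar also in Cram\'er-Wold problems \cite{BMR}. What we have not found in the literature is the estimate \eqref{key} for the restricted measure, which removes the Jacobian, the smoothing and the differentiation together.

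Section 2 translates between the Radon transform and halfspace masses. Section 3 contains the new argument and proves Theorem A, which is Theorem D of \cite{BL}. In Section 4 we deduce Theorems 1 and 1$'$, which are Theorems 4 and 4$'$ of \cite{BL}, and the application to regular variation. The passage to sequences is the usual compactness argument, as in \cite{BL}. Section 5 recalls why the support condition is needed. The results of \cite{BL} on rapidly decaying and on homogeneous measures are neither used nor reproved.

\section{Halfspace masses and the Radon transform}

Measures are real-valued unless they are said to be non-negative, and $\|\nu\|$ denotes the total variation of $\nu$. Let $K\subset\R^d$ be non-empty, compact and convex. We write $M_K$ for the space of measures on $\R^d\setminus K$ that have finite total variation on every Borel set at positive distance from $K$, and $M_0$ when $K=\{0\}$.

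An open halfspace will be called \emph{exterior} if its closure does not meet $K$. The exterior halfspaces are the $H_{\omega,p}$ with $(\omega,p)$ in the open set
$$
U_K=\{(\omega,p)\in S^{d-1}\times\R;\ p<\min_{x\in K}x\cdot\omega\}.
$$
By convexity they cover $\R^d\setminus K$, and their boundaries are exactly the hyperplanes disjoint from $K$.

As in \cite{BL}, the Radon transform of $\mu\in M_K$ is defined on $U_K$ by
$$
\sca{R\mu}{\psi}=\int R^*\psi\,d\mu,\qquad
R^*\psi(x)=\int_{S^{d-1}}\psi(\omega,x\cdot\omega)\,d\omega,\qquad \psi\in C_c^\infty(U_K).
$$
Since $\psi(\omega,x\cdot\omega)=-\int_{p>x\cdot\omega}\partial_p\psi(\omega,p)\,dp$, Fubini's theorem gives
\begin{equation}\label{radon}
\int R^*\psi\,d\mu=-\iint\mu(H_{\omega,p})\,\partial_p\psi(\omega,p)\,dp\,d\omega .
\end{equation}
Thus $R\mu$ is the distribution derivative $\partial_p\,\mu(H_{\omega,p})$. The following lemma only serves to identify three forms of the same hypothesis.

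\medskip\noindent
{\bf Lemma 1.}
Let $\mu\in M_K$, let $V\subset S^{d-1}$ be open, and set $W=U_K\cap(V\times\R)$. The following are equivalent:

\smallskip
(a) $R\mu=0$ in $W$;

(b) $\mu(H_{\omega,p})=0$ for almost all $(\omega,p)\in W$;

(c) $\mu(H_{\omega,p})=0$ for all $(\omega,p)\in W$.

\medskip\noindent
{\it Proof.}
By \eqref{radon}, (c) implies (a). If (a) holds, then for almost every $\omega\in V$ the function $p\mapsto\mu(H_{\omega,p})$ is almost everywhere constant on its half-line of definition. It tends to zero as $p\to-\infty$, so (b) holds.

Assume (b) and fix $(\omega,p)\in W$. Choose $(\omega_n,p_n)\in W$ within distance $n^{-2}$ of $(\omega,p-1/n)$ with $\mu(H_{\omega_n,p_n})=0$. For fixed $x$ we have $p_n-x\cdot\omega_n=p-x\cdot\omega-1/n+O(n^{-2})$, so the indicators of these halfspaces converge pointwise to that of $H_{\omega,p}$. Their distances from $K$ are bounded away from zero, and dominated convergence gives (c). \hfill$\square$

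\section{A support theorem for the Radon transform}

By a \emph{proper cone} we mean a closed set $Q\subset\R^d$, invariant under multiplication by positive numbers, such that $x\cdot v>0$ on $Q\setminus\{0\}$ for some vector $v$.

\medskip\noindent
{\bf Theorem A.}
Let $\mu\in M_K$ be supported in a proper cone $Q$. Assume that $R\mu=0$ in $U_K$ or, equivalently, that $\mu(H)=0$ for every exterior halfspace $H$. Then $\mu=0$.

\medskip\noindent
{\it Proof.}
Fix an exterior halfspace and write it as $H=\{A>0\}$, where $A$ is an affine function that is negative on $K$. Let $\nu$ be the restriction of $\mu$ to $H\cap Q$, a finite measure. Since the exterior halfspaces cover $\R^d\setminus K$, it is enough to show that $\nu=0$.

As $Q\cap S^{d-1}$ is compact, we can scale $v$ so that $x\cdot v\ge|x|$ on $Q$. Choose $c>0$ so large that $\ell(x)=c+x\cdot v$ is positive on $K$, and define on $H\cap Q$
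$$
f(x)=\frac{A(x)}{\ell(x)},\qquad y(x)=\frac{x}{\ell(x)} .
$$
Then $f$ is positive and bounded, and $|y|\le1$.

Let $\eta\in\R^d$ be so small that $A(x)+\eta\cdot x<0$ on $K$, and let $t\ge|\eta|$. The affine function
$$
B(x)=A(x)+\eta\cdot x-t\,\ell(x)
$$
is negative on $K$, so $\{B>0\}$ is an exterior halfspace or is empty. On $Q$ we have $\eta\cdot x\le t\,\ell(x)$, that is $B\le A$, so $\{B>0\}\cap Q\subset H$. Therefore
$$
\nu\{f+\eta\cdot y>t\}=\mu\{B>0\}=0\qquad\text{for all } t\ge|\eta| .
$$
This says that the image of $\nu$ under the function $f+\eta\cdot y$ is the zero measure on $(|\eta|,\infty)$. It is also zero on $(-\infty,-|\eta|)$, because $f>0$ and $|y|\le 1$. So this image is carried by $[-|\eta|,|\eta|]$, and its total variation is at most $\|\nu\|$. Its $n$th moment consequently satisfies
\begin{equation}\label{key}
\Big|\int(f+\eta\cdot y)^n\,d\nu\Big|\le\|\nu\|\,|\eta|^n ,\qquad n\ge1 .
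\end{equation}

The integral is a polynomial in $\eta$, and a polynomial that is $O(|\eta|^n)$ near the origin has no terms of degree less than $n$. For a multi-index $\gamma$ with $|\gamma|=n-1$ the coefficient of $\eta^\gamma$ is $(n!/\gamma!)\int y^\gamma f\,d\nu$. Since $n$ is arbitrary,
$$
\int y^\gamma f\,d\nu=0\qquad\text{for every }\gamma .
$$
By Weierstrass' theorem on the closed unit ball, the image of $f\nu$ under $y$ is zero. The map $y$ has the continuous inverse $x=cy/(1-y\cdot v)$, so $f\nu=0$. As $f>0$, we conclude that $\nu=0$. \hfill$\square$

\medskip\noindent
{\it Remark.}
If the support of $\mu$ is bounded instead of lying in a cone, the same proof applies with $Q$ replaced by that support, $v=0$, and $c$ large. So the argument also proves the compactly supported case of Helgason's theorem, which is the case to which \cite{BL} reduces Theorem A.

\section{The Cram\'er-Wold theorems}

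From now on $K=\{0\}$, so that $U_K$ is the set $U=S^{d-1}\times(-\infty,0)$. We begin with uniqueness and then turn to sequences.

\medskip\noindent
{\bf Theorem 1.}
If $\mu\in M_0$ is supported in a proper cone and $\mu(H_{\omega,p})=0$ for almost all $(\omega,p)\in U$, then $\mu=0$.

\medskip\noindent
{\it Proof.}
By Lemma 1 this is the case $K=\{0\}$ of Theorem A. \hfill$\square$

\medskip
We write $C_b(\R^d)$ for the bounded continuous functions and $C_0(\R^d)$ for those that tend to zero at infinity. In the next theorem nothing is assumed about the supports of the $\mu_k$.

\medskip\noindent
{\bf Theorem 1$'$.}
Let $\mu_k$ be non-negative Radon measures on $\R^d\setminus\{0\}$ for which the finite limit
\begin{equation}\label{limit}
a(\omega,p)=\lim_{k\to\infty}\mu_k(H_{\omega,p})
\end{equation}
exists for almost all $(\omega,p)\in U$. Assume that $a=0$ on $V\times(-\infty,0)$ for some non-empty open set $V\subset S^{d-1}$. Then exactly one non-negative $\mu\in M_0$ satisfies $R\mu=\partial_pa$ in $U$, and
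\begin{equation}\label{conv}
\lim_{k\to\infty}\int\varphi\,d\mu_k=\int\varphi\,d\mu
\end{equation}
for every $\varphi\in C_0(\R^d)$ that vanishes near the origin. If moreover $a(\omega,p)\to0$ as $p\to-\infty$ for almost every $\omega$, then \eqref{conv} holds for every $\varphi\in C_b(\R^d)$ that vanishes near the origin.

\medskip\noindent
{\it Proof.}
We first prove uniqueness. If $\mu\in M_0$ is non-negative and $R\mu=\partial_pa$, then Lemma~1 gives $\mu(H_{\omega,p})=0$ for all $\omega\in V$ and $p<0$. By positivity $\mu$ is supported in the closed cone
$$
Q=\{x;\ x\cdot\omega\ge0\text{ for all }\omega\in V\}.
$$
Since $V$ is open, any $v\in V$ satisfies $x\cdot v>0$ on $Q\setminus\{0\}$. Thus $Q$ is proper, and the difference of two such measures is zero by Theorem A.

Next we bound the masses. For almost every $\omega$, \eqref{limit} holds for almost all $p<0$. These directions are dense, so we can choose $\omega_1,\dots,\omega_m$ among them such that every unit vector $u$ has $u\cdot\omega_j<-1/2$ for some $j$. The halfspaces $H_{\omega_j,-r}$ then cover $\{|x|\ge2r\}$, and
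\begin{equation}\label{bound}
\limsup_{k\to\infty}\mu_k\{|x|\ge2r\}\le\sum_{j=1}^m a(\omega_j,-r)<\infty
\qquad\text{for almost all }r>0 .
\end{equation}
In particular $\mu_k\in M_0$ for large $k$. By \eqref{bound}, Helly's selection theorem and a diagonal argument, every subsequence has a further subsequence along which \eqref{conv} holds, with some non-negative $\mu\in M_0$, for all $\varphi\in C_0(\R^d)$ vanishing near the origin.

To identify such a limit, let $\psi\in C_c^\infty(U)$. The function $R^*\psi$ is continuous and vanishes near the origin. It tends to zero at infinity, because for fixed $C$ the measure of $\{\omega;\ |x\cdot\omega|\le C\}$ does. Write \eqref{radon} for $\mu_k$ and pass to the limit along the subsequence. On the right we use dominated convergence, since by \eqref{bound} the functions $\mu_k(H_{\omega,p})$ are uniformly bounded on $\supp\psi$ for large $k$. The result is $R\mu=\partial_pa$. This proves existence, and by uniqueness all the subsequential limits agree. Hence the whole sequence converges.

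Under the last assumption we may choose the $\omega_j$ so that also $a(\omega_j,-r)\to0$ as $r\to\infty$. By \eqref{bound}, cutting off a bounded $\varphi$ continuously outside a large ball then changes the integrals in \eqref{conv} by an arbitrarily small amount for all large $k$. This extends \eqref{conv} to $\varphi\in C_b(\R^d)$ vanishing near the origin. \hfill$\square$

\medskip
The following consequence is case (ii) of Corollary 2 in \cite{BL}.

\medskip\noindent
{\bf Corollary.}
Let $\rho$ be a probability measure on $\R^d$, let $\beta>0$, and let $l$ be a positive function with $l(rt)/l(t)\to1$ as $t\to\infty$ for every $r>0$. Set $\mu_t(E)=t^\beta l(t)\rho(tE)$. Assume that the finite limit
$$
b(\omega)=\lim_{t\to\infty}\mu_t(H_{\omega,-1})
$$
exists for all $\omega\in S^{d-1}$ and vanishes on a non-empty open set. Then $\int\varphi\,d\mu_t\to\int\varphi\,d\mu$ for every $\varphi\in C_b(\R^d)$ vanishing near the origin, where $\mu$ is the unique non-negative measure in $M_0$ with $R\mu=\beta|p|^{-\beta-1}b(\omega)$ in $U$.

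\medskip\noindent
{\it Proof.}
For $r>0$ we have
$$
\mu_t(H_{\omega,-r})=r^{-\beta}\,\frac{l(t)}{l(rt)}\,\mu_{rt}(H_{\omega,-1})\to r^{-\beta}b(\omega).
$$
Apply Theorem 1$'$, with $a(\omega,p)=|p|^{-\beta}b(\omega)$, along an arbitrary sequence $t_k\to\infty$. \hfill$\square$

\medskip
If $\rho$ is carried by the positive orthant, then $b(\omega)=0$ whenever all coordinates of $\omega$ are positive. The vanishing condition is then automatic for every $\beta>0$, integer or not, which gives the statement conjectured in \cite{BDM}.

\section{Counterexamples}

The cone entered the proof of Theorem A only through the inequality $|x|\le\ell(x)$ on the support of $\mu$. Known examples, see \cite{H} and \cite[Section 5]{BL}, show that some such condition is necessary. Identify $\R^2$ with the complex plane, and let $\mu\in M_0$ have the density $\operatorname{Re}z^{-3}$. The function $z^{-3}$ has a primitive that vanishes at infinity, so its integral along any line missing the origin is zero. Hence $\mu$ gives mass zero to every exterior halfplane, although $\mu\ne0$.

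For $d\ge3$, place this measure on the plane $\R^2\times\{0\}\subset\R^d$. It still gives mass zero to every exterior halfspace, and it is supported in $\{x_d\ge0\}$. Thus the strict inequality $x\cdot v>0$ in the definition of a proper cone cannot be relaxed to $x\cdot v\ge0$ in Theorems A and~1.

\end{document}
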